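# The coherence problem is PSPACE-complete for compact closed bicategories and undecidable for monoidal bicategories

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask which equations between 2-cells follow from the axioms of a monoidal, symmetric monoidal or compact closed bicategory. For monoidal bicategories no algorithm can decide this: there is a finitely generated free Gray monoid, with no relations, whose word problem is undecidable. This disproves the conjecture of Delpeuch and Vicary that the word problem for Gray categories is decidable. For symmetric monoidal and compact closed bicategories we prove a Kelly–Laplaza coherence theorem, allowing arbitrary generating objects, 1-cells and 2-cells. We deduce that their word problems are decidable, and show that they are PSPACE-complete.

## 1. Introduction

Stay [St] writes out the axioms for monoidal, braided, sylleptic, symmetric and compact closed bicategories. To use such axioms one wants to know which diagrams they force to commute. This is the word problem for the free structure on a *computad*, that is, on a list of generating objects, 1-cells and 2-cells with no relations. For compact closed categories the classical answer is the theorem of Kelly and Laplaza [KL].

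### Previous results

*Strictification.* Every monoidal bicategory is equivalent to a Gray monoid [GPS]. Every symmetric monoidal bicategory is equivalent to a quasistrict one [SP, Ba]. We work with these semistrict forms throughout.

*Coherence.* All diagrams of 2-cells commute in the free symmetric monoidal bicategory on a set of objects [GO]. Duals satisfying the swallowtail equations are essentially unique [Ps]. Coherence is also known for particular presentations, such as pseudomonoids and pseudoadjunctions [Ve, FM]. Free rigid symmetric monoidal (∞,1)-categories are described by the one-dimensional cobordism hypothesis and its extension by Barkan and Steinebrunner; see [Lu, Ra]. These results do not decide equality in the presence of arbitrary generating 2-cells.

*Word problems.* The word problem is decidable for free strict $n$-categories [Ma], and in polynomial time for free monoidal categories [DV1]. For free Gray categories the best lower bound I know is that of Delpeuch and Vicary [DV2]: the problem is at least as hard as recognising the unknot. They conjectured that it is decidable.

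### New results

**Theorem A.** There is a finite computad such that equality of 2-cells in the free Gray monoid on it is undecidable. Since a Gray monoid is a one-object Gray category, the conjecture of [DV2] is false.

**Theorem B.** The hom-categories of the free compact closed bicategory on any computad are equivalent to categories of string graphs and sequences of rewrites, taken up to isomorphism and exchange of independent rewrites. The same holds for symmetric monoidal bicategories, with acyclic graphs.

Section 6 gives the precise statement. The case without generating 2-cells is what the cobordism hypothesis with singularities [Lu, §4.3] predicts. Our proof does not use that hypothesis.

**Theorem C.** Given a finite computad and two parallel 2-cells, it is PSPACE-complete to decide whether they are equal in the free compact closed bicategory. The same holds for symmetric monoidal bicategories.

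Both lower bounds come from one construction. A generating 2-cell whose source is an identity behaves like a token that can slide over a sheet of a surface diagram. All lines in the diagram must run forward in time, and we use this to forbid chosen combinations of token positions. One token can then act as a finite automaton that steers the others. Without a symmetry, the braid traced by the steered tokens is remembered. This encodes membership in a finitely generated subgroup of a braid group.

The use of $F_2\times F_2$ inside braid groups goes back to Makanina [Mk]. The token game is in the spirit of Hearn and Demaine [HD].

## 2. Gray monoids and movies

We write $fg$ for the 1-cell "$f$, then $g$". Juxtaposition also denotes whiskering and horizontal composition. Vertical composition of 2-cells is written $\circ$ and read from right to left.

A *Gray monoid* is a 2-category with strictly associative and unital operations $A\otimes-$ and $-\otimes B$, together with invertible *interchangers*
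$$(A\otimes g)(f\otimes B')\Rightarrow(f\otimes B)(A'\otimes g)\qquad(f:A\to A',\ g:B\to B').$$
These are natural in $f$ and $g$, and compatible with composition and with tensoring by objects.

In pictures, 1-cells compose from left to right, $\otimes$ runs from back to front, and 2-cells run upward, in the direction of time. The 1-cells $I\to I$ are called *scalars*. They form a strict monoidal category under juxtaposition, with unit $1$. The interchanger gives it a braiding $\sigma_{X,Y}:XY\to YX$, in which $X$ passes in front of $Y$.

Free Gray monoids have the following standard presentation [FM, Ve]. A 1-cell is a word in layers $A\otimes f\otimes B$. We draw the generator $f$ as a *dot* and the objects as *wires*. A *step* is a whiskered generating 2-cell, called an *event*, or a whiskered interchange of two dots, in either direction. A *movie* is a composable sequence of steps. Two movies represent the same 2-cell exactly when they are related by these *moves* and their inverses.

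* **M1.** Cancel an interchange against its inverse.
* **M2.** In a 1-cell $fg$, exchange the order of a step within $f$ and a step within $g$.
* **M3.** Instead of performing a step and then interchanging a dot past its target, interchange the dot past its source and then perform the step.

A movie has a surface diagram in $\mathbb R^3$, in which wires sweep out sheets, dots sweep out lines and events are points [Hu, BMS]. Each move is an isotopy of surface diagrams that displaces events without rotating them: M1 straightens two lines, and M2 and M3 slide one step past others. This elementary direction of the surface calculus is the only one we use.

## 3. Sliding tokens

Take one generating object $P$, generating 1-cells $\alpha:I\to P$ and $\omega:P\to I$, and generating scalars $x,y,t$. Put
$$\tau=t\otimes P,\qquad s=\alpha\omega,\qquad r=\alpha\tau\omega .$$
The scalar $s$ is a *segment* of wire, and $r$ is a segment with a dot $t$ behind it. There are three kinds of generating 2-cells.

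* *Junctions:* $\delta_0:1_P\Rightarrow\omega\alpha$, $\ \mu_0:\omega\alpha\Rightarrow1_P$, $\ \delta:\tau\Rightarrow\tau\omega\alpha\tau$, $\ \mu:\tau\omega\alpha\tau\Rightarrow\tau$.
* *Tokens:* $u:1_P\Rightarrow P\otimes x$, $\ \bar u:P\otimes x\Rightarrow1_P$, $\ h:y\otimes P\Rightarrow1_P$, $\ \bar h:1_P\Rightarrow y\otimes P$.
* *Coupons:* finitely many generators between words in $s,r,x,y$. They include $\iota:1\to s$, $v:s\to s$ and $o:r\to1$. Others are introduced below.

*Rotation* through $180^\circ$ in the page reverses both compositions and preserves the axioms. It exchanges $\alpha\leftrightarrow\omega$, $\delta_0\leftrightarrow\mu_0$, $\delta\leftrightarrow\mu$, $u\leftrightarrow\bar u$ and $h\leftrightarrow\bar h$. We let it fix $v$, and we add a rotated copy of every other coupon as a new generator. Every equation then has a rotated version.

Whiskering by $\alpha$ and $\omega$ gives morphisms of scalars
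$$\delta_0:s\to ss,\quad\mu_0:ss\to s,\quad\delta:r\to rr,\quad\mu:rr\to r.$$
Define $u:r\to rx$ by applying the token $u$ to the wire and carrying $x$ to the right, in front of the segment. By naturality of the interchanger, it does not matter on which side of $\tau$ the token is applied. Define $h:sy\to s$ by carrying $y$ to the left, behind $\omega$, and applying the token $h$.

For a row $X$ of scalars, $u^{[i]}:X\to Xx$ applies $u$ to the $i$th factor and carries $x$ in front of the later factors. Similarly, $h^{[i]}:Xy\to X$ carries $y$ behind the later factors and applies $h$ to the $i$th.

**Lemma 1.** We have
$$u^{[1]}\circ\delta=(\delta x)\circ u=u^{[2]}\circ\delta,\qquad(\mu x)\circ u^{[1]}=u\circ\mu=(\mu x)\circ u^{[2]},$$
$$h^{[1]}\circ(\delta_0y)=\delta_0\circ h=h^{[2]}\circ(\delta_0y).$$

*Proof.* Place the token on the wire to the left, respectively the right, of the junction. The two events commute by M2. The transport of $x$ or $y$ commutes with the junction by M2 and M3. ∎

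Define the cup $\eta=\delta_0\circ\iota:1\to ss$, its rotation $\varepsilon:ss\to1$, and
$$Z=(\varepsilon s)\circ(svs)\circ(s\eta):s\to s .$$
The morphism $Z$ is its own rotation. We use it as a place to park a token.

For $f:AC\to A'$ and $f':BD\to B'$, put
$$f\boxtimes f'=(ff')\circ(A\,\sigma_{B,C}\,D):AB\,CD\to A'B'.$$
We call $C$ and $D$ the *control inputs*; they arrive from behind. The operation $\boxtimes$ is associative, and is compatible with precomposition in $A$ and $B$. Identity morphisms have empty control input.

Say that $f:AC\to A'$ *ignores* $C$ if
$$f=(e\boxtimes 1_{A'})\circ(\pi C)\quad\text{for some }\pi:A\to YA',\ e:YC\to1 .$$
In this case the output $A'$ can be produced before $C$ arrives.

**Lemma 2.** For any $k\ge0$ and $a:s^k\to r$, the morphism $a\circ h^{\boxtimes k}\circ(Z^ky^k)$ ignores $y^k$. Here $Z^k$ denotes $k$ copies of $Z$ side by side.

*Proof.* By Lemma 1,
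$$h\circ(Zy)=(\varepsilon s)\circ(svs)\circ h^{[3]}\circ(s\eta y)=(\varepsilon s)\circ(svs)\circ h^{[2]}\circ(s\eta y).$$
So $h\circ(Zy)$ ignores $y$, with $Y=ss$, $\pi=s\eta$ and $e=\varepsilon\circ(sv)\circ(sh)$.

For $e':Y'D\to1$, naturality of $\sigma$ gives
$$1_{A'}\boxtimes e'=(e'\boxtimes1_{A'})\circ(\sigma_{A',Y'}D).$$
Hence ignoring the control input is preserved by $\boxtimes$. By naturality it is also preserved by postcomposition. ∎

## 4. Encoding a token game

An *arc graph* is a simple graph on vertices $1,\dots,N$ whose edges can be drawn as noncrossing arcs above the line. A *game* consists of two arc graphs $Q,T$ and a set $W\subseteq V(Q)\times V(T)$ of forbidden pairs, called *channels*.

A *position* is a pair of sets $\lambda\subseteq V(Q)$ and $\kappa\subseteq V(T)$, of fixed sizes $m$ and $n$, with no channel in $\lambda\times\kappa$. A *slide* passes from one position to another by moving one token along an edge. In our applications the tokens on $Q$ can never change their left-to-right order, and we assume this.

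Suppose a slide on $T$ moves a token to the right, from $i$th place to $j$th place among the tokens. Its *braid* is
$$\rho=\sigma_i\sigma_{i+1}\cdots\sigma_{j-1}\in B_n .$$
The reverse slide has braid $\rho^{-1}$. Slides on $Q$ have trivial braid. The group $B_n$ acts on $x^n$ through $\sigma_{x,x}$.

### 4.1 The 2-cell of a position

Let $K=|W|$. For a vertex $q$ of $T$, let $k(q)$ be the number of channels at $q$ and $d(q)$ its degree. Introduce distinct coupons
$$a_q:s^{k(q)}\to r,\qquad c:x^ny\to y^K .$$
Put $F_q=a_q\circ h^{\boxtimes k(q)}$. By Lemma 2,
$$F_q\circ(Z^{k(q)}y^{k(q)})=(e_q\boxtimes1_r)\circ(\pi_q\,y^{k(q)})\tag{1}$$
with $\pi_q:s^{k(q)}\to Y_qr$ and $e_q$ as constructed in its proof.

Define $C_T:r^N\to1$ as follows. Split the $q$th strand into $d(q)$ branches using $\delta$, or end it with $o$ if $d(q)=0$. Then join the branches in pairs by nested caps $o\circ\mu$, following the arcs of $T$.

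Choose a set $O\supseteq\kappa$ of *open* vertices.

* For open $q$, put $X_q=Y_qr$ and $G_q=e_q\boxtimes1_r$.
* For other $q$, put $X_q=s^{k(q)}$ and $G_q=F_q$.

Let $X=X_1\cdots X_N$ and $G=G_1\boxtimes\cdots\boxtimes G_N$. Let $\pi_O:s^K\to X$ apply $\pi_q$ at each open vertex. Let $E_\kappa:X\to Xx^n$ apply $u$ to the factor $r$ of $X_q$ for each $q\in\kappa$, working from right to left. Each new $x$ is carried in front to the right end of $X$.

For $\beta\in B_n$, the *upper half* $U(O,\kappa,\beta)$ is the composite
$$s^Ky\xrightarrow{\pi_Oy}Xy\xrightarrow{E_\kappa y}Xx^ny\xrightarrow{X\beta y}Xx^ny\xrightarrow{Xc}Xy^K\xrightarrow{G}r^N\xrightarrow{C_T}1 .$$
For a set $J$ of channels, let $Z_J$ apply $Z$ to the corresponding strands $s$.

**Lemma 3.** Let $q\notin O$, and let $J$ be the set of channels at $q$. Then
$$U(O\cup\{q\},\kappa,\beta)=U(O,\kappa,\beta)\circ Z_J .$$

*Proof.* Since $q\notin\kappa$, the block $X_q$ takes part only in braidings between $\pi_q$ and $G_q$. By naturality, move $\pi_q$ up to $G_q$. Apply (1), and move the copies of $Z$ back down. ∎

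**Lemma 4.** Suppose $\kappa,\kappa'\subseteq O$ differ by a slide with braid $\rho$. Then $U(O,\kappa,\beta)=U(O,\kappa',\beta\rho)$.

*Proof.* We may assume that the token moves from $q$ to $q'>q$, and from $i$th to $j$th place. For a scalar $S$, define
$$\Theta_S:rSr\to r^{d(q)-1}\,S\,r^{d(q')-1}$$
as follows. Split the two outer strands as in $C_T$. Take the left branch belonging to the edge $qq'$ and carry it to the right, in front of everything, until it meets the other branch of that edge. Cap the two branches.

This morphism is natural in $S$. By Lemma 1 and naturality of $\sigma$, a token $u$ passes from the left input, through the splittings and over the cap, to the right input:
$$(\Theta_Sx)\circ u^{[\mathrm{left}]}=(\Theta_Sx)\circ u^{[\mathrm{right}]}.\tag{2}$$

The arcs of $T$ do not cross, so the part of $C_T$ under this cap is a morphism to $1$. By naturality the cap may be performed first. Thus $C_T$ factors as $\Theta$ followed by another morphism.

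Write $X=X'rSrX''$, displaying the factors $r$ of $X_q$ and $X_{q'}$. Both vertices are open, so $G$ does not act on these two strands. It only passes strands $y$ behind them, and applies morphisms to their left, between them and to their right. By naturality $\Theta$ can be moved down past $G$. It also commutes with $c$ and $\beta$. Therefore
$$U(O,\kappa,\beta)=V\circ(X'\Theta_SX''\,\beta\,y)\circ(E_\kappa y)\circ(\pi_Oy),$$
where $V$ is independent of $\kappa$ and $\beta$.

Now alter $E_\kappa$ so that the moving token is applied last. Its strand $x$ ends in first place, having passed behind those of the $i-1$ tokens to its left. So the altered morphism is $(X\,\sigma_1\cdots\sigma_{i-1})\circ E_\kappa$. For $\kappa'$ it is $(X\,\sigma_1\cdots\sigma_{j-1})\circ E_{\kappa'}$.

By (2), these two morphisms agree after $\Theta_S$. Hence $E_\kappa$ and $(X\rho)\circ E_{\kappa'}$ agree after $\Theta_S$. ∎

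Apply the same construction to $Q$, with its own coupons, an open set $O'\supseteq\lambda$ and the trivial braid. Rotating the result gives the *lower half* $L(O',\lambda):1\to ys^K$. Call its coupons $\bar a_p$ and $\bar c$.

Fix a braid $\Pi:ys^K\to s^Ky$ joining the two ends of each channel. Choose $O$ and $O'$ with no channel in $O'\times O$, and let $J$ be the set of channels with neither end open. Define
$$M(\lambda,\kappa,\beta)=U(O,\kappa,\beta)\circ Z_J\circ\Pi\circ L(O',\lambda):1\to1 .$$
Each channel contains exactly one copy of $Z$, possibly with a token parked in it. By Lemma 3, its rotation and naturality of $\Pi$, the 2-cell $M$ does not depend on $O$ and $O'$. When we need a specific movie we take $O=\kappa$ and $O'=\lambda$.

**Proposition 5.** For a slide from $(\lambda,\kappa)$ to $(\lambda',\kappa')$ with braid $\rho$,
$$M(\lambda,\kappa,\beta)=M(\lambda',\kappa',\beta\rho).$$

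*Proof.* Take $O=\kappa\cup\kappa'$ and $O'=\lambda\cup\lambda'$. There is no channel between them, because only one of the two sets changes. Apply Lemma 4 or its rotation. ∎

### 4.2 Every derivation obeys the rules

Each frame of a movie $1\to1$ consists of segments and scalar dots. The *history graph* of the movie has the events as vertices. Its directed edges follow a segment or scalar dot from one event that touches it to the next. This graph is acyclic, and we write $<$ for the partial order it generates.

Erase the tokens and their edges $x$ or $y$, joining the two segment edges at each token. We call the result the *skeleton*. Each token is then a marked point on a segment edge of the skeleton.

**Lemma 6.** Along any sequence of moves starting from $M(\lambda,\kappa,\beta)$, the skeleton and the endpoints of all scalar edges are unchanged. A move can only exchange two tokens on one edge, or pass one token through a junction, between an incoming and an outgoing segment edge.

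*Proof.* Use induction on the number of moves. Moves never change which event produces or consumes a given dot. So the history graph can change only when M2 exchanges two events that touch a common segment.

Neither event can be a coupon. The segments touched by a coupon lie wholly within its source or target, out of reach of the other step.

The events cannot both be junctions. Two junctions adjacent in the skeleton lie on a strand $r$, so the first produces a dot $t$ that the second consumes. Then M2 does not apply.

So one event is a token, and the other is a token or a junction. The two movies coincide once tokens and their dots are erased, and the change is as stated. ∎

We can therefore define the *support* of a token $u$ in every movie of the sequence.

* It is $\{q\}$ if the token lies on the strand leaving $a_q$, or on one of its branches.
* It is $\{q,q'\}$ if the token lies between $\mu$ and $o$ in the cap of the edge $qq'$.

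Define supports of the tokens $\bar u$ in $Q$ in the rotated way. A move changes at most one support, from a vertex to an incident edge or conversely. If $q$ is in the support of $u$, then $a_q<u$. If $p$ is in the support of $\bar u$, then $\bar u<\bar a_p$.

**Lemma 7.** In no movie of the sequence is there a channel $(p,q)$ with $p$ in the support of some $\bar u$ and $q$ in the support of some $u$.

*Proof.* Let $v,h,\bar h$ be the events of that channel. By Lemma 6, $h$ stays on the three edges meeting the junction $\delta_0$ of the channel. The outgoing ones end at $v$ and $a_q$, so $h<v$ or $h<a_q$. Similarly, $v<\bar h$ or $\bar a_p<\bar h$.

Suppose $p$ and $q$ are in supports. The scalar edges give $a_q<u<c<h$, so $h<v$. They also give $\bar h<\bar c<\bar u<\bar a_p$, so $v<\bar h$. Finally, the strand $y$ in $\Pi$ gives $\bar c<c$. Hence
$$v<\bar h<\bar c<c<h<v,$$
which contradicts acyclicity. ∎

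## 5. Proof of Theorem A

Write $[\beta]$ for the image of $\beta\in B_n$ in the mapping class group of the sphere with $n$ marked points.

**Proposition 8.** For every finitely generated subgroup $H\le B_n$ there are a game and a position $(\lambda_0,\kappa_0)$ such that $M(\beta)=M(\lambda_0,\kappa_0,\beta)$ satisfies
$$\beta\in H\ \Longrightarrow\ M(\beta)=M(1)\ \Longrightarrow\ [\beta]\in[H].$$

*Proof.* **The game.** Let $T$ be the path $1,\dots,4n+1$ together with the edges $\{2n+1,4n+2\}$ and $\{4n+2,4n+3\}$. This is a tree and an arc graph. Put $\kappa_0=\{1,3,\dots,2n-1\}$.

Call a slide $\kappa\to\kappa'$ *isolated* if the edge it uses is the only edge of $T$ inside $\kappa\cup\kappa'$. Each $\sigma_i$ is the braid of a closed sequence of isolated slides, as follows.

1. For $j=n,\dots,i+1$, move token $j$ to vertex $2n+1+2j$.
2. Move token $i$ to $4n+3$. This has braid $\sigma_i\cdots\sigma_{n-1}$.
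3. Move token $i+1$ to $2i-1$.
4. Move token $i$ to $2i+1$. This has braid $(\sigma_{i+1}\cdots\sigma_{n-1})^{-1}$.
5. Return the remaining tokens.

So for each generator of $H$ we can choose a closed sequence $\kappa_0,\kappa_1,\dots,\kappa_l=\kappa_0$ of isolated slides with that braid, where $l\ge2$. Form a cycle of $2l$ vertices $p$ carrying, in order, the labels
$$A(p)=\kappa_0,\ \ \kappa_0\cup\kappa_1,\ \ \kappa_1,\ \ \kappa_1\cup\kappa_2,\ \ \dots$$
Glue these cycles at their initial vertex $p_0$ to obtain $Q$. Listing $p_0$ first and then the cycles one after another makes $Q$ an arc graph. Put $\lambda_0=\{p_0\}$, and declare $(p,q)$ a channel when $q\notin A(p)$.

**The first implication.** Move the token on $Q$ around a cycle. Whenever it reaches a label $\kappa_j\cup\kappa_{j+1}$, perform that slide on $T$. Proposition 5 gives $M(\beta)=M(\beta g)$ for every $\beta$ and each generator $g$ of $H$.

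**Following a derivation.** Suppose now that a sequence of moves leads from $M(\beta)$ to $M(1)$. The support $S$ of $\bar u$ traces a closed walk $w$ in $Q$. Read off the slides along $w$, after cancelling backtracks. Their total braid is an element $g\in H$.

By Lemma 7, all supports of the tokens $u$ lie in $A(S)=\bigcap_{p\in S}A(p)$. This set spans $n$ components of $T$, each a vertex or an edge. Each component contains exactly one support, by induction on the moves:

* A move of a token $u$ keeps it in its component.
* A move of $\bar u$ leaves $A(S)$ unchanged, or passes between $\kappa_j$ and $\kappa_j\cup\kappa_{j\pm1}$. This inclusion is a bijection on components.

Draw the movies in $S^3$. Erase everything except the sheet $R$ swept out by the strands $r$ of the upper half, the $n$ lines $x$ leaving it, and the point $c$ where they end. The sheet $R$ is a thickening of $T$, hence a disc. The moves give an isotopy of this figure that does not rotate $c$.

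The skeleton edges divide $R$ into pieces. Identify $R$ with a fixed disc throughout the isotopy, preserving these pieces. The feet of the lines $x$ then trace a loop $\gamma$ in the space of $n$-point subsets of $R$. The pieces over the components of $A(S)$ form $n$ disjoint discs, each containing one foot. Therefore $\gamma$ is homotopic to the loop that performs the slides read along $w$.

**Recovering the braid.** Let $\Phi(\kappa,\beta)$ be the figure belonging to $M(\lambda,\kappa,\beta)$. In it, $R$ lies flat in the page. The lines leave its front face, are braided by $\beta$, and end at $c$.

Dragging a foot along an arc of $T$ turns $\Phi(\kappa,\beta)$ into $\Phi(\kappa',\beta\rho)$. Indeed, the foot passes above the feet it jumps over, so its line passes behind theirs; this is the picture of Lemma 4. Dragging along $\gamma$ thus turns $\Phi(\kappa_0,\beta)$ into $\Phi(\kappa_0,\beta g)$.

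Combining the two isotopies gives one from $\Phi(\kappa_0,\beta g)$ to $\Phi(\kappa_0,1)$. It does not rotate $c$, and its loop of feet is null-homotopic. We may therefore take the feet to be fixed on $R$.

Consider the region between the boundary of a thin neighbourhood of $R$ and a small sphere about $c$. It is $S^2\times[0,1]$, and the lines form a braid in it. Both punctured boundary spheres are deformation retracts of the complement of this braid. So the figure determines a homotopy class of homeomorphisms between them, and hence a mapping class. For $\Phi(\kappa_0,\beta')$ this class is $[\beta']$.

Our isotopy preserves the identifications of both marked spheres, so it preserves this class. Thus $[\beta g]=1$ and $[\beta]\in[H]$. ∎

*Proof of Theorem A.* Map $F_2\times F_2$ to $B_6$ by sending the generators of the two factors to $\sigma_1^2,\sigma_2^2$ and $\sigma_4^2,\sigma_5^2$.

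The composite to the mapping class group of the six-pointed sphere is injective. To see this, forget the points $5,6$. This kills the second factor. It sends $\sigma_1^2,\sigma_2^2$ to free generators of the pure mapping class group of the four-pointed sphere [FaM]. Forgetting the points $1,2$ detects the second factor in the same way.

By Mihailova's theorem [Mi], $F_2\times F_2$ has a finitely generated subgroup $H$ with undecidable membership problem. Apply Proposition 8 to $H$. This fixes a finite computad. For $\beta\in F_2\times F_2$ the movie $M(\beta)$ is computable from a word for $\beta$, and
$$M(\beta)=M(1)\iff\beta\in H .\qquad∎$$

The two movies differ only by a composite of interchangers, inserted in a fixed context.

## 6. Coherence for compact closed bicategories

A *quasistrict symmetric monoidal 2-category* [SP, Ba] is a Gray monoid with 1-cells $b:A\otimes B\to B\otimes A$ such that:

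1. $b$ is strictly involutive and satisfies the hexagon laws strictly;
2. $b$ is strictly 2-natural in each variable separately;
3. interchangers with $b$ are identities;
4. conjugation by $b$ takes the interchanger of $(f,g)$ to the inverse of that of $(g,f)$.

Let $\mathcal S(\Sigma)$ be the free one on a computad $\Sigma$.

The free compact closed bicategory $\mathcal C(\Sigma)$ has, in addition, Stay's duality data for each generating object $A$. These are a dual $A^*$, a cup $I\to A\otimes A^*$, a cap $A^*\otimes A\to I$, and invertible 2-cells $\zeta,\theta$ inserting a zigzag in a wire $A$ or $A^*$. They satisfy the *swallowtail equation*: insertions in the two legs of a cup agree, up to the interchanger. The sources and targets of generators may involve duals, cups and caps. All objects of $\mathcal C(\Sigma)$ are then dualizable, so they all have coherent duals [Ps].

A 2-cell is *structural* if it is built without generating 2-cells of $\Sigma$.

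### The statement

A *string graph* from $A$ to $B$ consists of finitely many:

* boxes, labelled by generating 1-cells;
* oriented wires, labelled by generating objects, which pair off the ports of the boxes and of the boundary;
* circles, labelled by generating objects.

An isomorphism is a bijection of boxes, wires and circles that preserves labels and ports and fixes the boundary. A 1-cell $f$ has a string graph $|f|$, obtained by straightening its cups and caps.

A *context* is a string graph with extra distinguished boxes, called holes. Write $K[f]$ for the result of gluing $|f|$ into the hole of $K$, as in string graph rewriting [DK].

Let $\mathrm{Rew}(A,B)$ be the following category. Its objects are the string graphs from $A$ to $B$. Its morphisms are generated by isomorphisms and by *rewrites* $K[\psi]:K[f]\to K[g]$, one for each one-hole context $K$ and generator $\psi:f\Rightarrow g$ fitting the hole. The relations are:

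* **R1.** Isomorphisms compose as usual.
* **R2.** $\phi[g]\circ K[\psi]=K'[\psi]\circ\phi[f]$ for each isomorphism of contexts $\phi:K\to K'$.
* **R3.** $K[g,\psi']\circ K[\psi,f']=K[\psi,g']\circ K[f,\psi']$ for each two-hole context $K$ and generators $\psi:f\Rightarrow g$, $\psi':f'\Rightarrow g'$.

In the symmetric case, require all graphs and contexts to be acyclic and without circles. Holes count as boxes for this purpose.

**Theorem B.** The assignment $f\mapsto|f|$ gives equivalences $\mathcal C(\Sigma)(A,B)\simeq\mathrm{Rew}(A,B)$, under which composition is gluing and tensor product is disjoint union. The same holds for $\mathcal S(\Sigma)$ and acyclic graphs.

### Proof

**Step 0: the functor exists.** Keep the objects and 1-cells of the free structure, and take the morphisms $|f|\to|g|$ of $\mathrm{Rew}$ as 2-cells $f\Rightarrow g$. Whiskering and tensoring are defined by gluing, which takes contexts to contexts. Interpret interchangers, $\zeta$ and $\theta$ as the evident isomorphisms.

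The interchange law for two rewrites is R3. The interchange law for a rewrite and an isomorphism is an instance of R2. So is naturality of interchangers and of $b$ with respect to a rewrite. The remaining axioms, including the swallowtail equation, are evident equalities of graph isomorphisms. Freeness now gives the functor $|-|$.

**Step 1: structural 2-cells in the symmetric case.** We show that each isomorphism $|f|\to|g|$ comes from exactly one structural 2-cell.

A 1-cell determines an acyclic graph with a linear order of its boxes compatible with the wires. Every such ordered graph arises. By axioms 1 and 2, the ordered graph determines the 1-cell. Indeed, use $b$ to bring each box to the back of its layer. The only remaining choice is the order of the wires passing each box, and this is immaterial by naturality.

By axioms 3 and 4, an interchange is determined by the ordered graph and the two consecutive boxes it swaps, and swapping twice is the identity. Swaps of disjoint pairs commute by M2. Swaps among three consecutive, pairwise unconnected boxes satisfy the braid relation by M3.

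Fix a target order, and direct each swap so that it reduces the number of inversions. Every other compatible order admits a directed swap. Two directed swaps from one order either are disjoint or involve three mutually inverted boxes, which are then pairwise unconnected. So they can be completed to a commuting square or hexagon.

By induction on inversions, all directed paths from an order to the target give the same 2-cell. Hence so do all paths. This proves existence and uniqueness.

**Step 2: adding generating 2-cells.** Suppose that, for every choice of generating objects and 1-cells, every graph comes from a 1-cell and every isomorphism comes from a unique structural 2-cell. We deduce the theorem by constructing an inverse to $|-|$.

Send isomorphisms to their structural 2-cells. Given a context $K$, treat its hole as a new generating 1-cell and choose a 1-cell $k$ with graph $K$. Substituting $\psi$ for the hole gives a whiskering $k[\psi]:k[f]\Rightarrow k[g]$. Send $K[\psi]$ to this 2-cell.

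An isomorphism $K\to K'$ comes from a structural 2-cell $k\Rightarrow k'$. Its substitution instances are natural in $\psi$, by M2, M3 and axiom 2. This proves R2 and independence of the choice of $k$. Relation R3 is the interchange law, applied to the two layers containing the holes. Relation R1 holds by uniqueness.

The two functors are mutually inverse on structural 2-cells and on whiskered generators. With Step 1, this proves the theorem for $\mathcal S(\Sigma)$.

**Step 3: structural 2-cells in the compact closed case.** It remains to verify the hypothesis of Step 2 for $\mathcal C$.

Fix a string graph $\Gamma$. A *presentation* of $\Gamma$ is an acyclic graph, with cups and caps counted as boxes, together with an identification of its straightening with $\Gamma$. Presentations exist: put at least one cup or cap on every wire and circle.

Apply the symmetric case, treating $\zeta^{\pm1}$ and $\theta^{\pm1}$ as generators. It shows that every structural 2-cell is a composite of isomorphisms of presentations, zigzag insertions and their inverses, and that these satisfy R1–R3. We must show that any two presentations of $\Gamma$ are joined by such a composite, and that its value is unique.

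First, insertions in the two legs of a *cap* also agree. Attach a cup to form a zigzag $z$. Call its wires $w_0,w_1,w_2$, with the cup between $w_0$ and $w_1$. Insertions in $w_0$ and $w_1$ agree by the swallowtail equation. Insertions in $w_0$ and $w_2$ agree because $\zeta z=z\zeta$ for any invertible $\zeta:1\Rightarrow z$. So insertions in $w_1$ and $w_2$ agree. Attaching a cup is an equivalence of hom-categories, so we may remove it.

An insertion can thus be slid past any cup or cap. Slide it once around a circle of $\Gamma$. This gives
$$\mathrm{ins}=\varrho\circ\mathrm{ins},$$
where $\varrho$ rotates the enlarged circle by one cup and one cap. Since $\mathrm{ins}$ is invertible, $\varrho$ is the identity 2-cell. Every circle with at least two cups arises from an insertion, so all rotations of circles are identities.

Let $E$ be the set of wires and circles of $\Gamma$. Assign to a presentation the vector $\nu\in\mathbb N^E$ counting the cups on each. The vector determines the presentation up to isomorphism. The isomorphism is unique up to rotations of circles, hence unique as a 2-cell.

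The vectors that occur form a nonempty upward closed set $D\subseteq\mathbb N^E$. Insertion on a given element of $E$ is a well-defined invertible 2-cell that raises one coordinate by $1$. Insertions on different elements commute by R3. We therefore have a functor from the poset $D$ to the groupoid of structural 2-cells.

The poset $D$ is directed, so any two presentations are connected. Two composites with the same ends are equal, as one sees by mapping all their terms to a common upper bound. ∎

## 7. Proof of Theorem C

The input is a finite computad and two movies.

**Upper bound.** By Theorem B, a 2-cell is represented by an alternating sequence of isomorphisms and rewrites. Relations R1–R3 preserve the multiset of generators used. Each rewrite increases the size of a graph by at most an amount linear in the size of its generator. So all alternating representatives of a given 2-cell have polynomial size.

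An application of a relation can be guessed and checked in polynomial space. Equality is thus a reachability problem solvable in nondeterministic polynomial space. By Savitch's theorem it lies in PSPACE.

**Lower bound.** The following problem is PSPACE-complete [GKMP]: given a 3-CNF formula and two satisfying assignments, can one be changed into the other by flipping one variable at a time, through satisfying assignments? We may discard clauses containing both a variable and its negation.

Build a game as follows.

* $T$ has one edge for each variable. Its endpoints are the two truth values.
* $Q$ has one complete graph for each clause. Its at most three vertices are the literals.
* A channel joins each literal to the truth value that falsifies it.

List the vertices of each component consecutively, and put one token on each component. Both graphs are arc graphs, and every slide has trivial braid. A position is a satisfying assignment with a chosen true literal in each clause. Choose positions over the two given assignments. Their 2-cells $M_0$ and $M_1$, with $\beta=1$, can be written down in polynomial time.

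Suppose the assignments are connected. For each flip, every clause has a literal that is true both before and after it. Slide the clause tokens to such literals, and then slide the variable token. At the end, slide the clause tokens to their chosen final literals. Proposition 5 gives $M_0=M_1$ in the free Gray monoid, hence in $\mathcal S(\Sigma)$ and $\mathcal C(\Sigma)$.

Conversely, suppose $M_0=M_1$ in $\mathcal S(\Sigma)$ or $\mathcal C(\Sigma)$. By Theorem B they are related by R1–R3. A sequence of rewrites has a history graph, just as a movie does, and R1 and R2 do not change it. Relation R3 exchanges two events with no dot in common. A segment in the source or target of a coupon lies wholly inside its hole, so the other event cannot touch it. These are the only properties of M2 used in Lemma 6. Hence Lemmas 6 and 7 hold for this derivation too.

At each stage, consider all assignments obtained by choosing a value from the support of each variable token. They form a subcube. By Lemma 7, any literal in the support of a clause token is true throughout this subcube. So the subcube consists of satisfying assignments. Consecutive subcubes are nested, and the first and last are the two given assignments. These assignments are therefore connected. ∎

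Our undecidability proof uses sheets in an essential way. It does not settle the word problem for free braided monoidal categories, also studied in [DV2].

## References

[Ba] B. Bartlett, *Quasistrict symmetric monoidal 2-categories via wire diagrams*, arXiv:1409.2148.

[BMS] J. Barrett, C. Meusburger, G. Schaumann, *Gray categories with duals and their diagrams*, arXiv:1211.0529.

[DK] L. Dixon, A. Kissinger, *Open-graphs and monoidal theories*, Math. Structures Comput. Sci. 23 (2013).

[DV1] A. Delpeuch, J. Vicary, *Normalization for planar string diagrams and a quadratic equivalence algorithm*, Log. Methods Comput. Sci. 18 (2022).

[DV2] A. Delpeuch, J. Vicary, *The word problem for braided monoidal categories is unknot-hard*, arXiv:2105.04237.

[FaM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FM] S. Forest, S. Mimram, *Rewriting in Gray categories with applications to coherence*, arXiv:2109.05369.

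[GKMP] P. Gopalan, P. Kolaitis, E. Maneva, C. Papadimitriou, *The connectivity of Boolean satisfiability: computational and structural dichotomies*, arXiv:cs/0609072.

[GO] N. Gurski, A. Osorno, *Infinite loop spaces, and coherence for symmetric monoidal bicategories*, Adv. Math. 246 (2013).

[GPS] R. Gordon, A. J. Power, R. Street, *Coherence for tricategories*, Mem. Amer. Math. Soc. 117 (1995).

[HD] R. Hearn, E. Demaine, *PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation*, Theoret. Comput. Sci. 343 (2005).

[Hu] B. Hummon, *Surface diagrams for Gray-categories*, PhD thesis, UC San Diego, 2012.

[KL] G. M. Kelly, M. Laplaza, *Coherence for compact closed categories*, J. Pure Appl. Algebra 19 (1980).

[Lu] J. Lurie, *On the classification of topological field theories*, arXiv:0905.0465.

[Ma] M. Makkai, *The word problem for computads*, manuscript, 2005.

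[Mi] K. A. Mihailova, *The occurrence problem for direct products of groups*, Dokl. Akad. Nauk SSSR 119 (1958).

[Mk] T. A. Makanina, *The occurrence problem for the braid group $B_{n+1}$ for $n+1\ge5$*, Mat. Zametki 29 (1981).

[Ps] P. Pstrągowski, *On dualizable objects in monoidal bicategories, framed surfaces and the Cobordism Hypothesis*, arXiv:1411.6691.

[Ra] M. Ramzi, *Free rigid commutative algebras*, arXiv:2604.01854.

[SP] C. Schommer-Pries, *The classification of two-dimensional extended topological field theories*, arXiv:1112.1000.

[St] M. Stay, *Compact closed bicategories*, arXiv:1301.1053.

[Ve] D. Verdon, *Coherence for braided and symmetric pseudomonoids*, arXiv:1705.09354.
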